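\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbI}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp convergence rates for the graphon Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
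The graphon Fourier transform splits a signal into its projections onto the eigenspaces of a graphon. Ghandehari, Janssen and Kalyaniwalla showed that these projections converge along every sequence of graphons that converges in cut norm. We determine the optimal rate, up to absolute constants, jointly in the cut norm, the size of the eigenvalue, the spectral gap and the multiplicity. We characterize the signals for which the whole transform converges, and find the frequency cut-off that makes it converge for every signal. We then remove all spectral hypotheses. For graphons at distance $\delta$, the worst-case weighted mean square Hilbert--Schmidt distance between the spectral resolutions has order $\delta\log(2/\delta)$. For every bounded filter bank, continuous or not, we give a formula for the worst-case transfer error that is exact up to absolute constants.
\end{abstract}

\maketitle

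\tableofcontents

\section{Introduction}\label{sec:intro}

A signal on a graph is analyzed by expanding it in eigenvectors of the adjacency matrix. Large networks are rarely known exactly, so one would like to carry out this analysis once, on a model, and use the outcome for all graphs that resemble the model. For dense graphs the models are graphons, and resemblance is measured by the cut norm $\|\cdot\|_\Box$ (see \cite{lovasz}). This approach to signal processing goes back to Morency and Leus \cite{ML}. The present paper determines how large an error it can incur.

\begin{definition}
A \emph{graphon} is a symmetric measurable function $w:[0,1]^2\to[0,1]$. Its shift operator $T_w$ is the integral operator on $L^2=L^2[0,1]$ with kernel $w$. A \emph{graphon signal} is a pair $(w,f)$ with $f\in L^2$. Its \emph{Fourier transform} assigns to each eigenvalue $\mu$ of $T_w$ the projection $\widehat f(\mu)$ of $f$ onto the $\mu$-eigenspace.
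\end{definition}

Ruiz, Chamon and Ribeiro \cite{RCR1,RCR2} proved convergence of graph Fourier transforms for bandlimited signals and graphons with simple nonzero eigenvalues. The definition above is due to Ghandehari, Janssen and Kalyaniwalla \cite{GJK}. Building on work of Szegedy \cite{szegedy}, they proved for every graphon that the projection attached to a nonzero eigenvalue converges in Hilbert--Schmidt norm. They also proved that the whole transform converges in the $\ell^2$ sense when $\widehat f(0)=0$. Their theorem leaves three questions:
\begin{itemize}
\item[(i)] How fast do the projections converge?
\item[(ii)] What happens when $\widehat f(0)\neq0$?
\item[(iii)] What can be said uniformly over all graphons, with no information on the spectrum?
\end{itemize}
Later work includes the continuity of spectral measures \cite{GM}, and perturbation bounds for stochastic block models whose block sizes vary \cite{GJM}. As far as we know, the best general answer to (i) has been the one implicit in \cite{RCR1}. If $\|u-w\|_\Box\le\delta$, then $T_u-T_w$ has operator norm $O(\sqrt\delta)$ (see \cite{janson,nikiforov}). For an eigenvalue of multiplicity $m$ at distance $\gamma$ from the rest of the spectrum, the Davis--Kahan theorem, in the form of \cite{YWS}, then bounds the Hilbert--Schmidt error by $O(\sqrt{m\delta}/\gamma)$.

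We answer (i) in Section~\ref{sec:fourier}. For an eigenvalue of modulus $\lambda$, the error is at most an absolute constant times
\[
\max_{1\le k\le m}\ \sqrt k\,\min\Big\{1,\ \frac{\sqrt\delta}{k^{1/4}\lambda}+\frac1\gamma\min\Big(\frac{\sqrt\delta}{k^{1/4}},\frac{\delta}{k\lambda^2}\Big)\Big\}
\]
(see Theorem~\ref{thm:main}). This order is attained for all $\delta\le 1$ and all $\gamma\le\lambda$ whenever $m\lambda^2\le1/64$; note that $m\lambda^2\le1$ holds for every graphon. For small $\delta$ the bound is of order $m^{1/4}\sqrt\delta/\lambda$. Thus the gap drops out of the leading term, and the multiplicity enters through its fourth root.

The same section answers (ii). We show in Theorem~\ref{thm:kernel} that the condition $\widehat f(0)=0$ is necessary whenever $T_w$ has infinite rank. Convergence is restored for every signal if the frequencies below a cut-off are merged with the frequency $0$, and the critical order of the cut-off is $\sqrt\delta$.

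We give two answers to (iii). Theorem~\ref{thm:gapfree} compares the spectral resolutions of two arbitrary graphons in Hilbert--Schmidt norm; here the optimal rate contains a logarithm. In Section~\ref{sec:filters} we consider the Fourier transform as seen through an arbitrary bounded filter, or bank of filters, $h$. Theorem~\ref{thm:filter} states that, up to absolute constants,
\begin{multline*}
\sup_{\|u-w\|_\Box\le\delta}\|h(T_u)-h(T_w)\|\\
\asymp\sup_{\substack{|s-t|^2\le\delta\\ |s^3-t^3|\le\delta}}|h(s)-h(t)|+\sqrt\delta\sup_{|s|\ge\sqrt\delta}\frac{|h(s)-h(0)|}{|s|}.
\end{multline*}
For comparison, Maskey, Levie and Kutyniok \cite{MLK} prove convergence for continuous filters, and an operator norm bound that gives the rate $\sqrt\delta$ when $h'$ is Lipschitz. The bound of \cite{RCR3} for Lipschitz filters involves an eigenvalue margin and an additional term for the frequencies near $0$. Our formula identifies exactly the filters with rate $\sqrt\delta$. They include all Lipschitz filters, and may be merely $\frac12$-H\"older away from $0$.

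The source of these improvements is that a perturbation of cut norm $\delta$, multiplied on both sides by graphon operators, has \emph{trace} norm $O(\delta)$. This follows from Grothendieck's theorem, whose relevance to the cut norm is well known \cite{AN,CZ}. Section~\ref{sec:perturb} contains this estimate, its consequences for eigenvalues, and the graphons used in the lower bounds. All our rates are worst-case rates, and we do not optimize the absolute constants.

\section{Notations and background}\label{sec:background}

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. We write $x\asymp y$ if $cy\le x\le Cy$. The norm of $L^p$ is $\|\cdot\|_p$, the operator norm is $\|\cdot\|$, and the Schatten norms are $\|\cdot\|_{S_p}$. So $S_1$ is the trace class and $S_2$ is the Hilbert--Schmidt class. The operator $\xi\mapsto\langle\xi,v\rangle e$ and its kernel are both denoted by $e\otimes v$, and we put $e\odot v=e\otimes v+v\otimes e$.

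\subsection{Graph limit theory}
A \emph{kernel} is a bounded measurable function $d:[0,1]^2\to\bbR$. Its cut norm is
\[
\|d\|_\Box=\sup_{U,V\subseteq[0,1]}\Big|\int_{U\times V}d\,\Big|.
\]
Clearly $\|d\|_\Box\le\|d\|_1$, and
\begin{equation}\label{eq:support}
\|d\|_\Box\le\|T_d\|\sqrt{|U||V|}\quad\text{if $d$ is supported on }U\times V.
\end{equation}
We use the following standard facts from \cite{lovasz}. For real functions $\xi,\zeta$ we have $|\langle T_d\xi,\zeta\rangle|\le4\|d\|_\Box\|\xi\|_\infty\|\zeta\|_\infty$. Averaging a kernel over the cells of a grid does not increase its cut norm. A graph $G$ on $\{1,\dots,n\}$ defines a $0/1$-valued graphon $w_G$ that is constant on the cells of the $n\times n$ grid, and every graphon is a cut norm limit of such graphons with $n\to\infty$.

Working on $[0,1]$ is no restriction. Every atomless standard probability space is isomorphic to $[0,1]$, and our upper bounds pass to spaces with atoms by pulling back along a measure-preserving map.

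\subsection{Spectral decomposition of graphons}
For a graphon $w$, the operator $T_w$ is self-adjoint and $\|T_w\|_{S_2}\le1$. Its spectrum lies in $\bbI=[-\frac12,1]$, since $\langle T_w\xi,\xi\rangle\ge-2\|\xi_+\|_1\|\xi_-\|_1\ge-\frac12\|\xi\|_2^2$ for real $\xi$. We list the positive and the negative eigenvalues with multiplicity, padding either list with zeros if it is finite:
\[
\lambda_1(w)\ge\lambda_2(w)\ge\dots\ge0\ge\dots\ge\lambda_{-2}(w)\ge\lambda_{-1}(w).
\]
For the nonzero $\lambda_i(w)$ we fix orthonormal eigenvectors $\phi_i^w$. Our results hold for every such choice.

\begin{notation}\label{not:proj}
Let $\Sigma_w$ be the set of distinct nonzero eigenvalues of $T_w$. For $\mu\in\Sigma_w$ let $I_\mu=\{i:\lambda_i(w)=\mu\}$. As in \cite{GJK}, the eigenvectors of a second graphon $u$ are grouped according to the index sets of $w$:
\[
P^u_\mu=\sum_{i\in I_\mu,\ \lambda_i(u)\ne0}\phi_i^u\otimes\phi_i^u,\qquad P^u_\Lambda=\sum_{\mu\in\Lambda}P^u_\mu\quad(\Lambda\subseteq\Sigma_w).
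\]
The projections $P_\mu^u$ are mutually orthogonal, and $\widehat f(\mu)=P^w_\mu f$. The projection onto $\ker T_w$ is $P_0^w$, and $\widehat f(0)=P_0^wf$.
\end{notation}

\begin{notation}\label{not:ABD}
When two graphons $w$ and $u$ are compared, we write $A=T_w$, $B=T_u$ and $D=B-A$. We let $\{\phi_i\}$ and $\{\psi_j\}$ be real orthonormal bases of $L^2$ with $A\phi_i=s_i\phi_i$ and $B\psi_j=t_j\psi_j$, and we put $c_{ij}=\langle\phi_i,\psi_j\rangle$. Then
\begin{equation}\label{eq:entries}
\langle D\phi_i,\psi_j\rangle=(t_j-s_i)c_{ij},\qquad\langle BDA\phi_i,\psi_j\rangle=s_it_j(t_j-s_i)c_{ij}.
\end{equation}
\end{notation}

\subsection{Results from operator theory}
We quote four theorems.

\begin{theorem}[Grothendieck; see {\cite[Section 2]{pisier}}]\label{thm:GT}
Let $K$ be a compact Hausdorff space, and let $b$ be a bounded bilinear form on the real or complex space $C(K)$. There are probability measures $\nu,\nu'$ on $K$ such that $|b(\xi,\zeta)|\le2\|b\|\,\|\xi\|_{L^2(\nu)}\|\zeta\|_{L^2(\nu')}$ for all $\xi,\zeta$.
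\end{theorem}

The space $L^\infty$ is of the form $C(K)$. If $U$ is a bounded operator from $L^\infty$ to a Hilbert space, we may therefore apply the theorem to $b(\xi,\zeta)=\langle U\xi,U\overline\zeta\rangle$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:littleGT}
\sum_n\|U\xi_n\|^2\le2\|U\|^2\Big\|\sum_n|\xi_n|^2\Big\|_\infty.
\end{equation}

\begin{theorem}[Bhatia, Davis and McIntosh \cite{BDM}]\label{thm:BDM}
Let $A,B$ be bounded self-adjoint operators, and let $R,Q$ be orthogonal projections commuting with $A,B$ respectively. Suppose that the spectra of the restrictions of $A$ and $B$ to the ranges of $R$ and $Q$ are at distance at least $\gamma>0$. Then $\|RQ\|_{S_p}\le C\gamma^{-1}\|R(B-A)Q\|_{S_p}$ for $1\le p\le\infty$.
\end{theorem}

\begin{theorem}[Potapov and Sukochev \cite{PS}]\label{thm:PS}
If $h:\bbR\to\bbC$ is $L$-Lipschitz and $A,B$ are self-adjoint with $B-A\in S_4$, then $\|h(B)-h(A)\|_{S_4}\le CL\|B-A\|_{S_4}$.
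\end{theorem}

\begin{theorem}[Triangular truncation; see \cite{KP}]\label{thm:KP}
Let $(c_{ij})$ be a matrix of operator norm at most $1$, with at most $N$ rows and at most $N$ columns. For any real numbers $s_i,t_j$, the matrix $(\sgn(t_j-s_i)c_{ij})$ has operator norm at most $C\log(2N)$.
\end{theorem}

\section{Perturbation of graphons in the cut norm}\label{sec:perturb}

\subsection{Schatten norms and eigenvalues}
The next lemma is a short consequence of Theorem~\ref{thm:GT}, and we claim no novelty for it. Schatten norms are compared with the cut norm in \cite{janson}, and Yue \cite{yue} has recently used Grothendieck's inequality for closely related estimates on signed kernels.

\begin{lemma}\label{lem:schatten}
Let $a,b,d$ be symmetric kernels with values in $[-1,1]$, and let $\|d\|_\Box\le\delta$. Then
\[
\|T_aT_dT_b\|_{S_1}\le8\delta\qquad\text{and}\qquad\|T_d\|\le\|T_d\|_{S_4}\le\sqrt{8\delta}.
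\]
\end{lemma}

\begin{proof}
The averages of $d$ over the dyadic grids converge to $d$ in $L^2$, and the quantities to be bounded are continuous under this convergence. So we may assume that $d$ is constant on the cells of a grid. Apply Theorem~\ref{thm:GT} to the form $\langle T_d\xi,\zeta\rangle$ on real step functions. We obtain step functions $p,q\ge0$ with $\|p\|_2=\|q\|_2=1$ and $|\langle T_d\xi,\zeta\rangle|\le8\delta\|q\xi\|_2\|p\zeta\|_2$. Hence $T_d=M_pKM_q$, where $M_p,M_q$ are multiplication operators and $\|K\|\le8\delta$.

Since the kernels are bounded by $1$, each of $T_aM_p$, $M_qT_b$ and $M_qT_dM_p$ has Hilbert--Schmidt norm at most $1$. The first estimate now follows from H\"older's inequality. For the second,
\[
\Tr(T_d^4)=\Tr\big((KM_qT_dM_p)^2\big)\le\|KM_qT_dM_p\|_{S_2}^2\le64\delta^2.\qedhere
\]
\end{proof}

Each eigenvalue is known to move by $O(\sqrt\delta)$ (see \cite{nikiforov}). The following proposition shows that eigenvalues away from $0$ move by only $O(\delta)$, and it controls all eigenvalues at once.

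\begin{proposition}\label{prop:eigen}
If $u,w$ are graphons with $\|u-w\|_\Box\le\delta$, then
\[
\sum_i|\lambda_i(u)^3-\lambda_i(w)^3|\le24\delta\qquad\text{and}\qquad\sum_i|\lambda_i(u)-\lambda_i(w)|^4\le64\delta^2.
\]
\end{proposition}

\begin{proof}
By dyadic averaging, Weyl's inequality and Fatou's lemma, we may assume that $u$ and $w$ are constant on the cells of an $n\times n$ grid. For $0\le x\le1$, the operator $A_x=A+xD$ belongs to a graphon. We restrict it to the $n$-dimensional space of step functions. By Rellich's theorem \cite[Chapter II]{kato}, it has eigenvalues $\nu_i(x)$ and orthonormal eigenvectors $\xi_i(x)$ that are analytic in $x$. Then
\[
\nu_i'=\langle D\xi_i,\xi_i\rangle,\qquad(\nu_i^3)'=3\langle A_xDA_x\xi_i,\xi_i\rangle.
\]
The $\ell^p$ norm of the diagonal of a matrix is at most its $S_p$ norm. So Lemma~\ref{lem:schatten} gives $\sum_i|(\nu_i^3)'|\le24\delta$ and $(\sum_i|\nu_i'|^4)^{1/4}\le\sqrt{8\delta}$. Integrating, we obtain both estimates for the matching of $\nu_i(0)$ with $\nu_i(1)$.

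Append $n$ zeros to both lists and sort them. This does not increase either sum, because the monotone matching minimizes a convex cost and $t\mapsto t^3$ is increasing. The sorted lists are $(\lambda_1,\dots,\lambda_n,\lambda_{-n},\dots,\lambda_{-1})$ for $w$ and $u$ respectively.
\end{proof}

\subsection{Two families of test graphons}\label{subsec:test}
The first family lets us work with signed kernels. For a symmetric kernel $z$ with $|z|\le\frac12$, define a graphon on $[0,1]\times\{\pm1\}$, with the uniform probability measure, by
\[
z^\sharp\big((x,\epsilon),(y,\epsilon')\big)=\tfrac12+\epsilon\epsilon' z(x,y).
\]
On functions that are odd in $\epsilon$, the operator $T_{z^\sharp}$ acts as $T_z$. On even functions it is $\frac12$ times the projection onto the constants. The integral of $z^\sharp-\tilde z^\sharp$ over a product set equals $\langle T_{z-\tilde z}\xi,\zeta\rangle$ for some real $\xi,\zeta$ bounded by $\frac12$. Therefore $\|z^\sharp-\tilde z^\sharp\|_\Box\le\|z-\tilde z\|_\Box$.

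We build $z$ from two kinds of unit vectors. A \emph{cell vector of size $a$} is $e=a^{-1/2}\one_S$, where $S\subseteq[0,\frac12]$ has measure $a$; different cell vectors have disjoint supports. The letter $v$, with indices or primes, denotes members of a fixed orthonormal sequence of functions that vanish on $[0,\frac12]$ and take the values $\pm\sqrt2$ elsewhere. For cell vectors $e,e'$ of size $a$ we have the pointwise bounds
\begin{equation}\label{eq:admissible}
|\nu\,e\odot v|\le\tfrac12\ \text{ if }8\nu^2\le a,\qquad|x\,e\otimes e'|\le\tfrac12\ \text{ if }2|x|\le a.
\end{equation}
The kernels below are sums of such terms with disjoint supports, so they are bounded by $\frac12$.

The second family modifies a given graphon $w$ on few vertices. Let $S=[0,\sigma]$, and let $\chi$ be the indicator of a measurable set. Let $w_{\sigma,\chi}$ be the graphon that equals $w$ on $S^c\times S^c$, equals $0$ on $S\times S$, and equals $\chi(y)$ at $(x,y)\in S\times S^c$. Put $e=\sigma^{-1/2}\one_S$, and let $\Pi$ be multiplication by $\one_{S^c}$. Then
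\begin{equation}\label{eq:star}
\|w_{\sigma,\chi}-w\|_\Box\le2\sigma,\qquad T_{w_{\sigma,\chi}}=\Pi T_w\Pi+\sqrt\sigma\,e\odot\Pi\chi.
\end{equation}

\section{Convergence of the graphon Fourier transform}\label{sec:fourier}

We first recall the theorem to be strengthened, using Notation~\ref{not:proj}.

\begin{theorem*}[{\cite[Theorem 3.7]{GJK}}]
Suppose that $\|w_n-w\|_\Box\to0$ and $\|f_n-f\|_2\to0$. Then $\|P^{w_n}_\mu-P^w_\mu\|_{S_2}\to0$ for each $\mu\in\Sigma_w$. If in addition $P^w_0f=0$, then
\begin{equation}\label{eq:GJK}
\sum_{\mu\in\Sigma_w}\|P^{w_n}_\mu f_n-P^w_\mu f\|_2^2\to0.
\end{equation}
\end{theorem*}

Our rates are expressed through the following numbers. For $0<\gamma\le\lambda$, $0<\delta\le1$ and $k\ge1$, put
\[
\beta_k=\min\Big\{1,\ \frac{\sqrt\delta}{k^{1/4}\lambda}+\frac1\gamma\min\Big(\frac{\sqrt\delta}{k^{1/4}},\frac{\delta}{k\lambda^2}\Big)\Big\}.
\]
The condition $\gamma\le\lambda$ is natural, since $0$ is in the spectrum of every graphon.

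\begin{theorem}\label{thm:main}
Let $u,w$ be graphons with $\|u-w\|_\Box\le\delta$, and let $\Lambda\subseteq\Sigma_w$ have total multiplicity $m$. Suppose that each $\mu\in\Lambda$ satisfies $|\mu|\ge\lambda$ and lies at distance at least $\gamma$ from every other point of the spectrum of $T_w$.
\begin{itemize}
\item[(i)] We have
\[
\Big(\sum_{\mu\in\Lambda}\|P^u_\mu-P^w_\mu\|_{S_2}^2\Big)^{1/2}\le C\max_{1\le k\le m}\sqrt k\,\beta_k.
\]
\item[(ii)] For all $f,g\in L^2$,
\[
\Big(\sum_{\mu\in\Lambda}\|P^u_\mu g-P^w_\mu f\|_2^2\Big)^{1/2}\le C\beta_1\|f\|_2+\|g-f\|_2.
\]
The sum may be extended to all of $\Sigma_w$ if $2\|f-P^w_\Lambda f\|_2$ is added to the right-hand side.
\item[(iii)] Both displayed bounds are optimal up to the value of $C$. Precisely, let $0<\gamma\le\lambda$, $0<\delta\le1$ and $1\le k\le m\le1/(64\lambda^2)$. There are $u,w$ satisfying the hypotheses with $\Lambda=\{\lambda\}$ such that at least $k$ singular values of $P^u_\lambda-P^w_\lambda$ are at least $c\beta_k$.
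\end{itemize}
\end{theorem}

\begin{remark}[About the proof]
An eigenvector can rotate towards eigenvalues near $0$, or towards eigenvalues of size at least comparable to its own. In the first case the perturbation may have size $\sqrt\delta$, but the separation is of order $\lambda$. In the second case the separation may be only $\gamma$, but the trace norm estimate applies. The perturbation is not assumed to be smaller than the gap; the eigenvalues that move far are counted by Proposition~\ref{prop:eigen}.
\end{remark}

\begin{proof}[Proof of (i) and (ii)]
Put $\beta^*=\max_{k\le m}\sqrt k\beta_k$. We first show that for every $\Lambda'\subseteq\Lambda$, the projections $P=P^w_{\Lambda'}$ and $Q=P^u_{\Lambda'}$ satisfy
\begin{equation}\label{eq:claim}
\|Q-P\|_{S_2}\le C\beta^*,\qquad\|Q-P\|\le C\beta_1.
\end{equation}
Let
\[
a=\frac{\delta}{\lambda^2\gamma},\qquad b=\frac{\sqrt\delta}{\gamma},\qquad\theta_k=\min\Big\{1,\frac ak,\frac b{k^{1/4}}\Big\}\le\beta_k.
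\]
Call $i\in\bigcup_{\mu\in\Lambda'}I_\mu$ \emph{good} if $|\lambda_i(u)-\lambda_i(w)|\le\gamma/2$, and let $r$ be the number of indices in this union that are not good. Since $\lambda_i(u)\lambda_i(w)\ge0$, every index in the union satisfies
\[
|\lambda_i(u)^3-\lambda_i(w)^3|\ge\lambda^2|\lambda_i(u)-\lambda_i(w)|.
\]
Proposition~\ref{prop:eigen} gives $r\le48a$ and $r\le1024b^4$. Hence
\begin{equation}\label{eq:bad}
\beta_1\ge\beta_r\ge\theta_r\ge\tfrac1{48}\quad\text{if }r\ge1.
\end{equation}

Good indices satisfy $|\lambda_i(u)|\ge\lambda/2$. Let $Q'\le Q$ be the projection onto the span of the corresponding $\phi^u_i$. Let $R_0$ be the spectral projection of $A$ for $(-\lambda/4,\lambda/4)$, and let $R_1=1-P-R_0$. We estimate $R_0Q'$ and $R_1Q'$, which are contractions of rank at most $m$.

For $R_0Q'$, Theorem~\ref{thm:BDM} applies with separation $\lambda/4$. Together with Lemma~\ref{lem:schatten} it gives $\|R_0Q'\|_{S_4}\le C\sqrt\delta/\lambda$. Consequently $\|R_0Q'\|\le C\beta_1$, and
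\[
\|R_0Q'\|_{S_2}\le\min\{\sqrt m,\ Cm^{1/4}\sqrt\delta/\lambda\}\le C\sqrt m\,\beta_m.
\]

For $R_1Q'$ the separation is $\gamma/2$, so $\|R_1Q'\|_{S_4}\le Cb$. Moreover, $A$ and $B$ are invertible on the ranges of $R_1$ and $Q'$ respectively, and
\[
\|R_1DQ'\|_{S_1}\le\frac4\lambda\cdot\frac2\lambda\,\|ADB\|_{S_1}\le\frac{64\delta}{\lambda^2}.
\]
So Theorem~\ref{thm:BDM} also gives $\|R_1Q'\|_{S_1}\le Ca$. It follows that the $k$th singular value of $R_1Q'$ is at most $C\theta_k$. In particular, $\|R_1Q'\|\le C\beta_1$.

The integers $k\le m$ with $k\min\{1,bk^{-1/4}\}\le a$ form an initial segment $\{1,\dots,l\}$. Omitting a sum when it is empty, we have
\[
\sum_{k\le l}\theta_k^2\le\min\{l,2b^2\sqrt l\}\le2l\theta_l^2,\qquad\sum_{l<k\le m}\theta_k^2\le\frac{2a^2}{l+1}=2(l+1)\theta_{l+1}^2.
\]
Thus $\|R_1Q'\|_{S_2}\le C\beta^*$. Altogether,
\[
\|(1-P)Q'\|_{S_2}\le C\beta^*,\qquad\|(1-P)Q'\|\le C\beta_1.
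\]

The ranks of $P$ and $Q'$ differ by $r$, so $\|Q'-P\|_{S_2}^2=r+2\|(1-P)Q'\|_{S_2}^2$. Also $\|Q-Q'\|_{S_2}\le\sqrt r$, and $\sqrt r\le48\beta^*$ by \eqref{eq:bad}. This proves the first half of \eqref{eq:claim}. If $r\ge1$, the second half follows from \eqref{eq:bad} and $\|Q-P\|\le1$. If $r=0$, then $Q=Q'$ and $P$ have the same finite rank, so $\|Q-P\|=\|(1-P)Q'\|\le C\beta_1$.

For vectors $x_\mu$ in a Hilbert space, averaging $\|\sum_\mu\pm x_\mu\|^2$ over all signs gives
\[
\sum_{\mu\in\Lambda}\|x_\mu\|^2\le4\max_{\Lambda'\subseteq\Lambda}\Big\|\sum_{\mu\in\Lambda'}x_\mu\Big\|^2.
\]
Taking $x_\mu=P^u_\mu-P^w_\mu\in S_2$ proves (i). Taking $x_\mu=(P^u_\mu-P^w_\mu)f$ proves the display in (ii) for $g=f$. Passing to general $g$ costs at most $\|g-f\|_2$, by Bessel's inequality.

Finally, the map $\xi\mapsto((P^u_\mu-P^w_\mu)\xi)_{\mu\in\Sigma_w}$ has norm at most $2$. So for the last statement of (ii) it suffices to treat $f=P^w_\Lambda f$. In this case the additional terms add up to at most $\|(1-P^u_\Lambda)f\|_2^2=\|(P^w_\Lambda-P^u_\Lambda)f\|_2^2$, and \eqref{eq:claim} applies.
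\end{proof}

\begin{proof}[Proof of (iii)]
We have $\beta_k\le\min\{1,\sqrt\delta/(k^{1/4}\lambda)\}+\theta_k$, so it suffices to give one example for each summand. In both examples $w=z^\sharp$ and $u=\tilde z^\sharp$, as in Section~\ref{subsec:test}. Since $\lambda\le\frac18$, the largest eigenvalue of both graphons will be $\frac12$, and $I_\lambda=\{2,\dots,m+1\}$.

\emph{First example.} Let $\eta=\min\{\lambda,\sqrt\delta/(2k^{1/4})\}$. Take cell vectors $e_1,\dots,e_m$ of size $8\lambda^2$ and $e'_1,\dots,e'_k$ of size $8\eta^2$. Their total size is at most $\frac14$. Put
\[
z=\lambda\sum_{i\le m}e_i\odot v_i,\qquad\tilde z=z+\eta\sum_{i\le k}e_i'\odot v_i.
\]
The spectrum of $T_z$ is $\{0,\pm\lambda\}$, and $\lambda$ has multiplicity $m$. By \eqref{eq:support}, $\|\tilde z-z\|_\Box\le2\eta\sqrt{4k\eta^2}\le\delta$.

For $i\le k$, the span of $e_i,e_i',v_i$ is invariant under both operators. On it, $T_{\tilde z}=(\lambda e_i+\eta e_i')\odot v_i$ has the single positive eigenvalue $\sqrt{\lambda^2+\eta^2}$. The corresponding unit eigenvector has component $\eta/\sqrt{2(\lambda^2+\eta^2)}\ge\eta/(2\lambda)$ along $e_i'\in\ker T_z$. So $P^u_\lambda-P^w_\lambda$ has $k$ orthogonal blocks of norm at least $\eta/(2\lambda)$, as required.

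\emph{Second example.} Let $\eta=\gamma\theta_k/16$ and $\rho=\max\{8\lambda^2,3\eta/\sqrt k\}$. Take cell vectors $e_i,e_i'$ of size $\rho$ for $i\le k$, and $e_i$ of size $8\lambda^2$ for $k<i\le m$. Their total size is at most
\[
\max\{16m\lambda^2,\ 6\sqrt m\,\lambda/16\}+8m\lambda^2\le\tfrac38.
\]
The $k\times k$ matrix $H_{ij}=k^{-1/2}\big(\cos\frac{2\pi ij}k+\sin\frac{2\pi ij}k\big)$ is orthogonal, with entries bounded by $\sqrt{2/k}$. Put
\[
z=\lambda\sum_{i\le m}e_i\odot v_i+(\lambda-\gamma)\sum_{i\le k}e_i'\odot v_i',\qquad\tilde z=z+\eta\sum_{i,j\le k}H_{ij}\,e_i\odot e_j'.
\]
The conditions in \eqref{eq:admissible} hold, and $\lambda$ has multiplicity $m$ and gap $\gamma$. By \eqref{eq:support},
\[
\|\tilde z-z\|_\Box\le2\eta k\rho=\max\{16k\lambda^2\eta,\ 6\sqrt k\,\eta^2\}\le\delta.
\]

Replace $e_i'$ and $v_i'$ by $\sum_jH_{ij}e_j'$ and $\sum_jH_{ij}v_j'$. In this basis the two operators differ only on $k$ identical four-dimensional blocks, on which
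\[
T_z=\lambda\,e\odot v+(\lambda-\gamma)\,e'\odot v',\qquad T_{\tilde z}=T_z+\eta\,e\odot e'.
\]
Put $\phi=(e+v)/\sqrt2$ and $\phi'=(e'+v')/\sqrt2$. The largest eigenvalue $t$ of a perturbed block lies in $[\lambda,\lambda+\eta]$, and the others are at most $\lambda-\gamma+\eta<\lambda$. So on this block $P^w_\lambda=\phi\otimes\phi$ and $P^u_\lambda=\psi\otimes\psi$, where $\psi$ is a unit $t$-eigenvector. The block has nonnegative entries, so we may take $\psi$ to have nonnegative coordinates.

From $t\langle\psi,v\rangle=\lambda\langle\psi,e\rangle$ we get $\langle\psi,\phi\rangle\le\sqrt2\langle\psi,e\rangle$. Hence
\[
2\gamma\langle\psi,\phi'\rangle\ge(t-\lambda+\gamma)\langle\psi,\phi'\rangle=\frac\eta{\sqrt2}\langle\psi,e\rangle\ge\frac\eta2\langle\psi,\phi\rangle.
\]
The angle between $\psi$ and $\phi$ therefore has tangent at least $\eta/(4\gamma)=\theta_k/64$. So $P^u_\lambda-P^w_\lambda$ has $k$ orthogonal blocks of norm at least $c\theta_k$.
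\end{proof}

We now state the result for graphs. For $x\in\bbC^n$, let $x^\circ\in L^2$ equal $\sqrt n\,x_j$ on the $j$th of $n$ equal intervals. The map $x\mapsto x^\circ$ is an isometry. If $G$ is a graph on $n$ vertices with adjacency matrix $A_G$, this map intertwines $A_G/n$ with $T_{w_G}$, and its range contains the range of $T_{w_G}$. Let $\varphi_i$ be orthonormal eigenvectors of $A_G$ for its nonzero eigenvalues, indexed as in Section~\ref{sec:background}, and let $\varphi_i=0$ for the other indices.

\begin{corollary}\label{cor:graphs}
Let $w$ and $\Lambda$ be as in Theorem~\ref{thm:main}, and let $\|w_G-w\|_\Box\le\delta$. For every signal $x$ on $G$ and every $f\in L^2$,
\[
\Big(\sum_{\mu\in\Lambda}\Big\|\sum_{i\in I_\mu}\langle x,\varphi_i\rangle\varphi_i^\circ-\widehat f(\mu)\Big\|_2^2\Big)^{1/2}\le C\beta_1\|f\|_2+\|x^\circ-f\|_2.
\]
\end{corollary}

\begin{proof}
The inner sum equals $P^{w_G}_\mu x^\circ$, so this is Theorem~\ref{thm:main}(ii).
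\end{proof}

\subsection{Interpretation of Theorem~\ref{thm:main}}
If $\delta\le(\lambda\gamma)^2$, then $\beta_k\le2\sqrt\delta/(k^{1/4}\lambda)$. The two rates of the theorem become
\[
m^{1/4}\,\frac{\sqrt\delta}{\lambda}\qquad\text{and}\qquad\frac{\sqrt\delta}\lambda.
\]
So the gap only determines how small $\delta$ must be before this regime begins. The examples in part (iii) vary with $\delta$, but the exponent $\frac12$ cannot be improved at any fixed graphon either.

\begin{proposition}\label{prop:every}
For every graphon $w$ and every $\mu\in\Sigma_w$,
\[
\liminf_{\delta\to0}\ \delta^{-1/2}\sup_{\|u-w\|_\Box\le\delta}\|P^u_\mu-P^w_\mu\|>0.
\]
\end{proposition}

\begin{proof}
Choose an indicator $\chi$ with $P^w_\mu\chi\ne0$. Let $\sigma=\delta/2$, $u=w_{\sigma,\chi}$ and $u'=w_{\sigma,0}$. By \eqref{eq:star}, $T_{u'}e=0$, so $P^{u'}_\mu e=0$. On the other hand, $P^u_\mu\to P^w_\mu$ by Theorem~\ref{thm:main}, and so
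\[
\|P^u_\mu e\|_2\ge\|P^u_\mu T_ue\|_2=\sqrt\sigma\,\|P^u_\mu\Pi\chi\|_2=\sqrt\sigma\,\big(\|P^w_\mu\chi\|_2+o(1)\big).
\]
One of $P^u_\mu$ and $P^{u'}_\mu$ is at least half this far from $P^w_\mu$.
\end{proof}

\subsection{Signals with a component in the kernel}
We turn to the hypothesis $P_0^wf=0$ in \eqref{eq:GJK}. Fix a graphon signal $(w,f)$. For a cut-off $\tau\ge0$, let $\Lambda(\tau)=\{\mu\in\Sigma_w:|\mu|\ge\tau\}$ and
\[
\mathcal E_\tau(u,g)=\sum_{\mu\in\Lambda(\tau)}\|P^u_\mu g-P^w_\mu f\|_2^2.
\]

\begin{theorem}\label{thm:kernel}
Let $\delta_n$ and $\tau_n$ be positive numbers tending to $0$.
\begin{itemize}
\item[(i)] Suppose that $\tau_n/\sqrt{\delta_n}\to\infty$. If $\|w_n-w\|_\Box\le\delta_n$ and $f_n\to f$, then
\[
\mathcal E_{\tau_n}(w_n,f_n)\to0\qquad\text{and}\qquad f_n-P^{w_n}_{\Lambda(\tau_n)}f_n\to\widehat f(0).
\]
\item[(ii)] Suppose that $\tau_n/\sqrt{\delta_n}\to0$, that each $\tau_n$ is the modulus of an eigenvalue of $T_w$, and that $\widehat f(0)\ne0$. There are graphs $G_n$ with $|V(G_n)|\to\infty$ and $\|w_{G_n}-w\|_\Box\le\delta_n$ such that $\liminf_n\mathcal E_{\tau_n}(w_{G_n},f_n)>0$ whenever $f_n\to f$.
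\end{itemize}
In particular, \eqref{eq:GJK} holds for all sequences converging to $(w,f)$ if and only if $\widehat f(0)=0$ or $T_w$ has finite rank.
\end{theorem}

\begin{proof}
Let $\|w_n-w\|_\Box\le\delta_n$ and $f_n\to f$. Put $f_0=\widehat f(0)$, $Q_n=P^{w_n}_{\Lambda(\tau_n)}$ and $\Delta_n\xi=((P^{w_n}_\mu-P^w_\mu)\xi)_{\mu\in\Lambda(\tau_n)}$, so that $\|\Delta_n\|\le2$. Suppose that $T_w\xi=\nu\xi$ with $\nu\in\Sigma_w$. For large $n$, both $\|\Delta_n\xi\|$ and $\|\xi-Q_n\xi\|_2$ are at most $\sqrt2\|\xi-P^{w_n}_\nu\xi\|_2$, which tends to $0$. By linearity and density, $\Delta_n\xi\to0$ and $Q_n\xi\to\xi$ for all $\xi\perp\ker T_w$. Since $\|\Delta_nf_0\|=\|Q_nf_0\|_2$, we obtain
\begin{equation}\label{eq:defect}
\mathcal E_{\tau_n}(w_n,f_n)=\|Q_nf_0\|_2^2+o(1),\qquad f_n-Q_nf_n=f_0-Q_nf_0+o(1).
\end{equation}

To prove (i), note that the eigenvalues of $T_{w_n}$ on the range of $Q_n$ have modulus at least $\tau_n-\sqrt{8\delta_n}\ge\tau_n/2$ for large $n$. As $T_wf_0=0$,
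\[
\|Q_nf_0\|_2\le\frac2{\tau_n}\|T_{w_n}f_0\|_2\le\frac{2\sqrt{8\delta_n}}{\tau_n}\|f_0\|_2\to0.
\]

To prove (ii), choose an indicator $\chi$ with $\langle f_0,\chi\rangle\ne0$. Put $\kappa=\|P^w_0\chi\|_2>0$ and $\zeta=P_0^w\chi/\kappa$, so that $\langle f_0,\zeta\rangle\ne0$. Let $\sigma=\delta_n/4$ and $u=w_{\sigma,\chi}$, and choose $\epsilon\in\{\pm1\}$ with $\epsilon\tau_n\in\Sigma_w$. We suppress the dependence of $\sigma,u,\epsilon,e,\Pi$ on $n$, and write $A=T_w$ and $B=T_u$. Choose $w_n=w_{G_n}$ with $|V(G_n)|\ge n$ and $\|w_n-u\|_\Box\le\min\{\delta_n/2,\tau_n^2/8\}$. Then $\|w_n-w\|_\Box\le\delta_n$ and $\|T_{w_n}-B\|\le\tau_n$. Let $F_n$ be the spectral projection of $\epsilon T_{w_n}$ for $(2\tau_n,\infty)$.

We claim that $F_n\le Q_n$. Let $N$ be the number of eigenvalues of $\epsilon A$ that are at least $\tau_n$, with eigenvectors $\xi_1,\dots,\xi_N$ in decreasing order of eigenvalue. The last of these eigenvalues equals $\tau_n$. If $\xi$ is orthogonal to $e,\Pi\xi_1,\dots,\Pi\xi_{N-1}$, then \eqref{eq:star} gives
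\[
\langle\epsilon B\xi,\xi\rangle=\langle\epsilon A\Pi\xi,\Pi\xi\rangle\le\tau_n\|\xi\|_2^2.
\]
By the min-max principle, $\epsilon T_{w_n}$ has at most $N$ eigenvalues above $2\tau_n$. Their indices belong to $\bigcup_{\mu\in\Lambda(\tau_n)}I_\mu$, which proves the claim.

Next we construct an approximate eigenvector. Let $\eta>0$. Since $\chi-\kappa\zeta$ lies in the closure of the range of $A$, there is $y\in L^2$, independent of $n$, with $\|Ay+\chi-\kappa\zeta\|_2\le\eta$. As $A\zeta=0$, we have
\[
\|A\Pi\zeta\|_2=\|A(\one_S\zeta)\|_2\le\|\one_S\zeta\|_1\le\sqrt\sigma\|\one_S\zeta\|_2=o(\sqrt\sigma).
\]
Hence \eqref{eq:star} gives, with errors measured in $L^2$,
\[
B\Pi\zeta=\sqrt\sigma\,(\kappa e+o(1)),\qquad Be=\sqrt\sigma\,(\chi+o(1)),\qquad B\Pi y=Ay+o(1).
\]
Put $x_n=\Pi\zeta+\epsilon e+\epsilon\sqrt\sigma\,\Pi y$. Since $\tau_n=o(\sqrt\sigma)$, it follows that
\[
\|(\sigma^{-1/2}\epsilon T_{w_n}-\kappa)x_n\|_2\le\eta+o(1).
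\]
On the range of $1-F_n$ we have $\sigma^{-1/2}\epsilon T_{w_n}\le\kappa/2$ for large $n$. So $\|(1-F_n)x_n\|_2\le2\eta/\kappa+o(1)$. Now $x_n=\zeta+\epsilon e+o(1)$ and $\eta$ is arbitrary, so $(1-F_n)(\zeta+\epsilon e)\to0$. As $e\to0$ weakly, we conclude that
\[
\liminf_n\|Q_nf_0\|_2\ge\liminf_n\frac{|\langle F_nf_0,\zeta+\epsilon e\rangle|}{\|\zeta+\epsilon e\|_2}=\frac{|\langle f_0,\zeta\rangle|}{\sqrt2}>0.
\]
By \eqref{eq:defect}, this proves (ii).

In the last statement, sufficiency is contained in \cite{GJK}, and also follows from Theorem~\ref{thm:main}(ii). For necessity, if $T_w$ has infinite rank then we can choose $\tau_n$ as in (ii), and $\mathcal E_0\ge\mathcal E_{\tau_n}$.
\end{proof}

\subsection{Convergence without a spectral gap}
No bound on a single projection can be uniform over all graphons, as Theorem~\ref{thm:main}(iii) shows. A uniform Hilbert--Schmidt bound does hold after integration over the frequency. Let $E_w(t)$ be the spectral projection of $T_w$ for $(t,\infty)$.

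\begin{theorem}\label{thm:gapfree}
For $0<\delta\le1$,
\[
\sup_{\|u-w\|_\Box\le\delta}\ \int_{\bbR}t^2\,\|E_u(t)-E_w(t)\|_{S_2}^2\,dt\ \asymp\ \delta\log\frac2\delta,
\]
where the supremum is over all pairs of graphons.
\end{theorem}

The lower bound realizes, within graphons, the logarithmic effect of a rank-one perturbation known from Anderson's orthogonality catastrophe \cite{anderson}.

\begin{proof}
With Notation~\ref{not:ABD}, the matrix entries of $E_u(t)-E_w(t)$ are $(\one_{t_j>t}-\one_{s_i>t})c_{ij}$. So the integral equals
\begin{equation}\label{eq:cost}
\frac13\sum_{i,j}|s_i^3-t_j^3|\,c_{ij}^2.
\end{equation}

For the upper bound we use $|s^3-t^3|\le(|s|+|t|)(s-t)^2+3|st||s-t|$. By \eqref{eq:entries} and Lemma~\ref{lem:schatten},
\[
\sum_{i,j}|s_i|(s_i-t_j)^2c_{ij}^2=\Tr(|A|D^2)\le\|ADD\|_{S_1}\le8\delta,
\]
and likewise with $|t_j|$ in place of $|s_i|$. It remains to bound $\sum|s_it_j||s_i-t_j|c_{ij}^2$. The terms with $\min\{|s_i|,|t_j|\}<\delta$ contribute at most $2\delta\sum(s_i^2+t_j^2)c_{ij}^2\le4\delta$. The other terms involve at most $\delta^{-2}$ values of $i$ and of $j$. By \eqref{eq:entries}, they add up to
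\[
\sum_{|s_i|,|t_j|\ge\delta}Z_{ij}\langle BDA\phi_i,\psi_j\rangle,\qquad Z_{ij}=\sgn(s_i)\sgn(t_j)\sgn(t_j-s_i)\,c_{ij}.
\]
This is at most $\|Z\|\,\|BDA\|_{S_1}\le C\delta\log(2/\delta)$, by Theorem~\ref{thm:KP} and Lemma~\ref{lem:schatten}.

For the lower bound, the constant graphons $0$ and $\delta$ give the value $\delta^3/3$. So we may assume that $\delta$ is smaller than an absolute constant. Let $a=\sqrt\delta$, $\lambda=\sqrt{a/8}$, $\eta=a/2$ and $N=\lfloor1/(2a)\rfloor$. Let $J$ be $\eta$ times the adjacency matrix of the path on $\{1,\dots,N\}$, and obtain $\tilde J$ by adding $\eta$ to its last diagonal entry. With $N$ cell vectors of size $a$, put
\[
z=\lambda\sum_ie_i\odot v_i+\sum_{i,j}J_{ij}\,e_i\otimes e_j,\qquad\tilde z=z+\eta\,e_N\otimes e_N.
\]
Then $w=z^\sharp$ and $u=\tilde z^\sharp$ satisfy $\|u-w\|_\Box\le\eta a\le\delta$.

The eigenvalues of $J$ and $\tilde J$ are $x_i=2\eta\cos\alpha_i$ and $\tilde x_j=2\eta\cos\tilde\alpha_j$, where
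\[
\alpha_i=\frac{i\pi}{N+1},\qquad\tilde\alpha_j=\frac{(2j-1)\pi}{2N+1}\qquad(1\le i,j\le N).
\]
The unit eigenvectors $\xi_i$ and $\tilde\xi_j$ are proportional to $(\sin n\alpha_i)_{n\le N}$ and $(\sin n\tilde\alpha_j)_{n\le N}$. So $|\xi_i(N)|\ge N^{-1/2}\sin\alpha_i$ and $|\tilde\xi_j(N)|\ge N^{-1/2}\cos(\tilde\alpha_j/2)$. Moreover,
\[
(\tilde x_j-x_i)\langle\xi_i,\tilde\xi_j\rangle=\eta\,\xi_i(N)\tilde\xi_j(N),\qquad|\tilde x_j-x_i|\le C\eta\,\frac{1+|i-j|}N.
\]
Consequently,
\begin{equation}\label{eq:log}
\sum_{i,j}|\tilde x_j-x_i|\,\langle\xi_i,\tilde\xi_j\rangle^2\ge\frac{c\eta}N\sum_{N/4\le i,j\le N/2}\frac1{1+|i-j|}\ge c\eta\log N.
\end{equation}

In the basis $e_1,\dots,e_N,v_1,\dots,v_N$, an eigenpair $(x,\xi)$ of $J$ gives the eigenvector $(t(x)\xi,\lambda\xi)$ of $T_z$, with eigenvalue $t(x)=\frac12(x+\sqrt{x^2+4\lambda^2})$. The same holds for $\tilde J$ and $T_{\tilde z}$. For $|x|\le2\eta\le\lambda$ we have $\lambda/2\le t(x)\le2\lambda$ and $t'(x)\ge\frac14$. Hence $|t(\tilde x_j)^3-t(x_i)^3|\ge c\lambda^2|\tilde x_j-x_i|$, and the inner product of the corresponding unit eigenvectors has modulus at least $\frac14|\langle\xi_i,\tilde\xi_j\rangle|$. By \eqref{eq:log}, the sum \eqref{eq:cost} is at least $c\lambda^2\eta\log N\ge c\delta\log(2/\delta)$.
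\end{proof}

\section{Signal processing with arbitrary filter banks}\label{sec:filters}

In applications, the Fourier transform is usually observed through frequency windows that are chosen without reference to the graph. In this section we determine the transfer error for every such choice.

\begin{definition}
A \emph{filter bank} is a bounded function $h=(h_n)_n:\bbI\to\ell^2$. We write $|\cdot|$ for the norm of $\ell^2$. For a graphon $w$, define $h(T_w):L^2\to\ell^2(L^2)$ by
\[
h(T_w)f=\Big(\sum_{\mu\in\Sigma_w\cup\{0\}}h_n(\mu)\widehat f(\mu)\Big)_n,
\]
so that $\|h(T_w)\|\le\sup|h|$. The \emph{transfer error} of $h$ is
\[
\Omega_h(\delta)=\sup\big\{\|h(T_u)-h(T_w)\|:\ u,w\text{ graphons},\ \|u-w\|_\Box\le\delta\big\}.
\]
\end{definition}

A single filter is a bank with one nonzero component. We compare $\Omega_h$ with two elementary quantities, in which $s$ and $t$ range over $\bbI$:
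\begin{align*}
\omega_h(\delta)&=\sup\big\{|h(s)-h(t)|:\ |s-t|^2\le\delta,\ |s^3-t^3|\le\delta\big\},\\
\kappa_h(\delta)&=\sqrt\delta\,\sup_{|s|\ge\sqrt\delta}\frac{|h(s)-h(0)|}{|s|}.
\end{align*}
The first accounts for the motion of eigenvalues, and the second for the rotation of eigenvectors towards the kernel.

\begin{theorem}\label{thm:filter}
For every filter bank $h$ and every $0<\delta\le1$,
\[
\Omega_h(\delta)\asymp\omega_h(\delta)+\kappa_h(\delta).
\]
\end{theorem}

\begin{proof}
Put $\eps=\sqrt\delta$.

\emph{Upper bound.} We may assume that $h(0)=0$ and $\omega_h(\delta)+\kappa_h(\delta)\le1$, and we must show that $\|h(B)-h(A)\|\le C$. Extend $h$ to $\bbR$ by its values at the endpoints of $\bbI$. Then $|h(s)|\le\max\{1,|s|/\eps\}$. Define
\begin{equation}\label{eq:Phi}
\Phi(s)=\frac s{\sqrt\delta}+\frac{s^3}\delta.
\end{equation}
Both terms are increasing, so $|\Phi(s)-\Phi(t)|\le1$ implies $|h(s)-h(t)|\le1$. Let $g$ agree with $h$ on $\Phi^{-1}(\bbZ)$, and be an affine function of $\Phi$ between consecutive points of this set. Then
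\[
|g-h|\le1,\qquad|g'(s)|\le\frac1\eps+\frac{3s^2}{\eps^2}\ \text{ a.e.},\qquad|g(s)|\le\frac{2|s|}\eps\ \text{ for }|s|\ge\eps.
\]
By the first inequality, it suffices to bound $g(B)-g(A)$. Write $g=p+r$, where $p$ agrees with $g$ on $[-\sqrt\eps,\sqrt\eps]$ and is extended by its values at the endpoints.

The function $p$ is $(4/\eps)$-Lipschitz. Fix a unit vector $f\in L^2$. For $\xi\in L^\infty(\bbR)$, let $\Xi(s)=\int_0^s\xi$ and $U\xi=(\Xi(B)-\Xi(A))f$. By Theorem~\ref{thm:PS} and Lemma~\ref{lem:schatten}, $\|U\|\le C\|D\|_{S_4}\le C\eps$. Applying \eqref{eq:littleGT} to the derivatives of the components of $p$, we obtain $\|(p(B)-p(A))f\|\le C$.

The function $r$ vanishes on $[-\sqrt\eps,\sqrt\eps]$. Outside this interval, $|r(s)|\le4|s|/\eps$ and $|r'(s)|\le4s^2/\eps^2$. Write $r(s)=s^2q(s)$ with $q(0)=0$. For $s^2\ge\eps$ we have
\[
|sq(s)|\le\frac4\eps,\qquad|q'(s)|\le\frac4{\eps^2}+\frac8{\eps s^2}\le\frac{12}\delta.
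\]
So $q$ is $(12/\delta)$-Lipschitz on $\bbR$. Each component satisfies the identity
\[
r_n(B)-r_n(A)=Bq_n(B)D+DAq_n(A)+B\big(q_n(B)-q_n(A)\big)A.
\]
As operators into $\ell^2(L^2)$, the first two terms each have norm at most $(4/\eps)\|D\|\le4\sqrt8$. By \eqref{eq:entries} and Lemma~\ref{lem:schatten}, the squared Hilbert--Schmidt norm of the third is
\[
\sum_{i,j}|q(t_j)-q(s_i)|^2s_i^2t_j^2c_{ij}^2\le\Big(\frac{12}\delta\Big)^2\|BDA\|_{S_2}^2\le96^2.
\]
This proves the upper bound.

\emph{Lower bound.} Suppose that $\|u-w\|_\Box\le\delta$, and that $T_w\phi=s\phi$ and $T_u\psi=t\psi$ for unit vectors $\phi,\psi$. Then $\langle(h_n(T_u)-h_n(T_w))\phi,\psi\rangle=(h_n(t)-h_n(s))\langle\phi,\psi\rangle$, and so
\begin{equation}\label{eq:overlap}
|h(s)-h(t)|\,|\langle\phi,\psi\rangle|\le\Omega_h(\delta).
\end{equation}

We first bound $\kappa_h$. Let $s\in\bbI$ with $|s|\ge\eps$. If $s>\frac12$, take $w\equiv s$ and $\phi\equiv1$. Otherwise let $w$ be the indicator of $(V\times V')\cup(V'\times V)$, where $V=[0,2s^2]$ and $V'=(\frac12,1]$, and let $\phi=\frac1{2|s|}\one_V+\sgn(s)\one_{V'}$. In both cases $\phi$ is a unit $s$-eigenvector, and $\phi\ge1/(2|s|)$ on $[0,\delta/2]$. Take $u=w_{\delta/2,0}$ and $\psi=e\in\ker T_u$, as in \eqref{eq:star}. Then $\langle\phi,\psi\rangle\ge\eps/(\sqrt8|s|)$. So \eqref{eq:overlap} gives $\kappa_h(\delta)\le\sqrt8\,\Omega_h(\delta)$.

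To bound $\omega_h$, let $s_0,t_0\in\bbI$ be distinct, with $|s_0-t_0|\le\eps$ and $|s_0^3-t_0^3|\le\delta$. Put $\ell=\max\{s_0^2,t_0^2,\eps\}$. Since $s_0^2+s_0t_0+t_0^2\ge\frac34\max\{s_0^2,t_0^2\}$, we have $|s_0-t_0|\le4\delta/(3\ell)$. Cut the interval between $s_0$ and $t_0$ into $22$ equal parts, and cut it also at $0$ and $\frac12$. This gives at most $24$ pieces, each of length at most $\delta/(16\ell)$. It suffices to show that $|h(s)-h(t)|\le\sqrt2\,\Omega_h(\delta)$ for the endpoints $s,t$ of a piece. We name them so that $|s|<|t|$, and note that $st\ge0$.

If $\ell\ge\frac1{16}$, then $|s-t|\le\delta$. When $s,t\ge\frac12$, use the constant graphons $s$ and $t$. Otherwise use $z^\sharp$ and $\tilde z^\sharp$ with $z\equiv s$ and $\tilde z\equiv t$. In both cases \eqref{eq:overlap} applies with $\phi=\psi$.

If $\ell<\frac1{16}$, take a cell vector $e$ of size $8\ell$, and put
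\[
z=s\,e\odot v,\qquad\tilde z=z+x\,e\otimes e,\qquad x=\frac{t^2-s^2}t.
\]
Here $|x|\le2|t-s|\le\delta/(8\ell)\le\ell$. So the conditions in \eqref{eq:admissible} hold, and $\|\tilde z-z\|_\Box=8\ell|x|\le\delta$. The vector $e+v$ is an $s$-eigenvector of $T_z$, and $te+sv$ is a $t$-eigenvector of $T_{\tilde z}$. After normalization, their inner product has modulus $|s+t|/\sqrt{2(s^2+t^2)}\ge1/\sqrt2$. Applying \eqref{eq:overlap} to $z^\sharp$ and $\tilde z^\sharp$ completes the proof.
\end{proof}

\subsection{Application: filters with optimal transfer}
Theorem~\ref{thm:filter} reduces the transferability of a filter to an elementary property of its frequency response.

\begin{corollary}\label{cor:filters}
Let $h$ be a filter bank.
\begin{itemize}
\item[(i)] If $h$ is not constant, then $\liminf_{\delta\to0}\Omega_h(\delta)/\sqrt\delta>0$.
\item[(ii)] We have $\Omega_h(\delta)=O(\sqrt\delta)$ if and only if there is $L$ such that
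\[
|h(s)-h(t)|\le L\big(|s-t|+|s^3-t^3|^{1/2}\big)\qquad\text{for all }s,t\in\bbI.
\]
In that case $\Omega_h(\delta)\le CL\sqrt\delta$. In particular, this bound holds for every $L$-Lipschitz bank, whatever the number of filters.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from the lower bound by $\kappa_h$. The condition in (ii) implies that $\omega_h(\delta)$ and $\kappa_h(\delta)$ are at most $2L\sqrt\delta$. Conversely, given $s\ne t$, put $\delta=\max\{|s-t|^2,|s^3-t^3|\}$. If $\delta\le1$, use $|h(s)-h(t)|\le\omega_h(\delta)\le C\Omega_h(\delta)$. If $\delta>1$, use the boundedness of $h$.
\end{proof}

\begin{example}[H\"older filters]
Let $h(s)=|s-s_0|^\alpha$, with $s_0\in\bbI$ and $0<\alpha<1$. H\"older functions are operator H\"older \cite{AP}, so the operator norm estimate alone gives $\Omega_h(\delta)=O(\delta^{\alpha/2})$. By Theorem~\ref{thm:filter}, this is the true order when $s_0=0$. For each fixed $s_0\ne0$, the true order is $\delta^{\min\{\alpha,1/2\}}$.
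\end{example}

\begin{example}[A windowed Fourier transform]
Let $\delta^{1/4}\le\eta\le1$. Let $\rho(x)=\cos(\pi x/2)$ for $|x|\le1$, and $\rho(x)=0$ otherwise. With $\Phi$ as in \eqref{eq:Phi}, put $h_n(s)=\rho(\eta\Phi(s)-n)$ for $n\in\bbZ$. Then $\sum_nh_n^2=1$, so $h(T_w)$ is an isometry for every $w$. Since $|h(s)-h(t)|\le C\min\{1,\eta|\Phi(s)-\Phi(t)|\}$, we have
\[
\omega_h(\delta)\le C\eta,\qquad\kappa_h(\delta)\le C\big(\eta+(\eta\sqrt\delta)^{1/3}\big)\le C\eta.
\]
So this transform transfers with relative error at most $C\eta$ between any two graphons at distance $\delta$, for every signal. Conversely, by the lower bound in Theorem~\ref{thm:filter}, a bank with small transfer error is nearly constant on every interval on which $\Phi$ varies by at most $1$. In this sense, a graphon known to accuracy $\delta$ in cut norm determines its Fourier transform near the frequency $s$ to resolution of order $\min\{\sqrt\delta,\delta/s^2\}$, and in general no better.
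\end{example}

\end{document}
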